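\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\QIso}{QIso}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Decomposing Quantum Automorphism Groups along Small Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

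\begin{document}

\begin{abstract}
We show that the quantum automorphism group of every connected graph decomposes along separators of order at most three. The decomposition is an amalgamated form of the free inhomogeneous wreath product, and it needs no hypothesis on quantum isomorphic subgraphs. It gives polynomial-time algorithms for quantum isomorphism and quantum orbits on clique-sums of order at most three of planar graphs and graphs of bounded size. We prove that three is the limit: both problems are undecidable for clique-sums of order four of graphs of bounded size.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FIWP}, van Dobben de Bruyn, Freslon, Kar, Roberson and Zeman extended Bichon's free wreath product \cite{Bichon} to the \emph{free inhomogeneous wreath product}, and used it to assemble the quantum automorphism group $\Qut(X)$ of a connected graph from its blocks. Their description is valid as long as quantum isomorphic branches of the block tree are isomorphic. It yields algorithms for outerplanar graphs, and for forests and block graphs (see also \cite{Trees,Meunier,FMP2}). Freslon, Meunier and Pournajafi \cite{FMP} showed that quantum isomorphisms always respect the block tree, and the results of Kiefer and Neuen \cite{KN} on the Weisfeiler--Leman algorithm imply that they respect separators of order two.

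For classical isomorphisms, cutting at single vertices is the first case of a method that works for separators of any fixed order \cite{Bodlaender}. In the quantum setting there is no algorithm for arbitrary graphs: quantum isomorphism is undecidable \cite{AMR,Slofstra}, and so are many properties of $\Qut(X)$ \cite{AdianRabin}. The algorithms mentioned above, like the one for quantum isomorphism of planar graphs that follows from \cite{Meunier}, concern classes on which quantum isomorphism is the same as isomorphism. It is natural to ask how far the method of decomposition reaches when this is not assumed.

In this paper we answer that question. The method works for separators of order at most three, and it fails for separators of order four.

Our first result is a decomposition theorem for all connected graphs. In polynomial time we cut $X$ into a tree of coloured pieces, each built on a minor of $X$ that is a cycle, a wheel, a small graph, or $4$-connected up to trivial separations (Theorem~\ref{thm:network}). We then show that $C(\Qut(X))$ is obtained from the quantum isomorphism algebras of the pieces by amalgamating over commutative algebras of dimension at most six (Theorem~\ref{thm:gluing}). The same holds for the algebra of quantum isomorphisms between two graphs. In the case of cut vertices this is the free inhomogeneous wreath product, freed of the hypothesis in \cite{FIWP}.

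Canonical decompositions of $3$-connected graphs are known in the classical setting \cite{Grohe,CK}. The difficulty here is that invariance under automorphisms is not enough, since a quantum isomorphism sends a set of vertices to a family of projections that need not commute. In Section~\ref{sec:separators} we prove that they do commute for the sets along which we cut. The proof carries the theory of atoms \cite{Mader} over to projections, by means of the orthogonal representations of Lov\'asz, Saks and Schrijver \cite{LSS}.

Next, we turn to algorithms. Let $\calG(d,\ell)$ be the class of graphs with a tree-decomposition of adhesion at most $d$ in which every torso is planar or has at most $\ell$ vertices. We prove the following dichotomy (Theorems~\ref{thm:three} and~\ref{thm:four}).
\begin{itemize}
\item For every $\ell$, quantum isomorphism and quantum orbits can be computed in polynomial time on $\calG(3,\ell)$.
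\item For some $\ell$, both problems are undecidable on $\calG(4,\ell)$, already for graphs of bounded degree and bounded pathwidth.
\end{itemize}
For large $\ell$, the class $\calG(3,\ell)$ contains quantum isomorphic graphs that are not isomorphic, so the first statement is not about classical isomorphism in disguise.

Finally, we comment on the second statement, whose point is the number four. We use the translation of linear systems into graphs from \cite{AMR}. A separator with four vertices then transmits just two involutions, so it cannot carry a general instance of the word problem. As in the work of Fu, Miller and Slofstra \cite{FMS} on quantum correlations, we fix one system and vary a dihedral relation. Ours is $(ab)^{2^m}=-1$, which can be imposed through a tube of width four.

\section{Preliminaries}

\subsection{Graph theory}

Graphs are finite and simple. For $A\subseteq V(X)$, we write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$. Two sets \emph{touch} if they meet or are joined by an edge. Two vertices are \emph{twins} if they have the same neighbours.

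Let $X$ be $k$-connected, with $n>k$ vertices. Then $|N(A)|\ge k$ whenever $1\le |A|\le n-k$. We call a non-empty set $A$ \emph{tight} if $|N(A)|=k$, \emph{small} if $2|A|\le n-k$, and \emph{solid} if every vertex of $N(A)$ has at least two neighbours in $A$. If $A$ is tight, then every component of $X-N(A)$ has neighbourhood $N(A)$.

\begin{lemma}\label{lem:uncross}
Let $A$ and $A'$ be small tight sets in a $k$-connected graph.
\begin{enumerate}[label=\roman*.]
\item If $A\cap A'\neq\emptyset$, then $A\cap A'$ is tight and $N[A\cap A']=N[A]\cap N[A']$.
\item If $|A|\ge2$ and $x$ is the only neighbour in $A$ of some $a\in N(A)$, then $A\setminus\{x\}$ is tight, with neighbourhood $(N(A)\setminus\{a\})\cup\{x\}$.
\item If $k\le3$ and $A,A'$ are solid and disjoint, then they do not touch.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $|A\cup A'|\le n-k$. Since $N[A\cap A']\subseteq N[A]\cap N[A']$, we have $|N(A\cap A')|+|N(A\cup A')|\le 2k$. In \textit{i.} both terms are at least $k$, so equality holds throughout. Point \textit{ii.} is clear. In \textit{iii.}, an edge between $A$ and $A'$ would force $|N(A)\cap A'|\ge2$ and $|N(A')\cap A|\ge 2$, whence $|N(A\cup A')|\le 2k-4<k$.
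\end{proof}

The \emph{adhesion sets} of a tree-decomposition are the intersections of adjacent bags, and its \emph{adhesion} is their largest size. The \emph{torso} of a bag is the subgraph it induces, with its adhesion sets turned into cliques. The classes $\calG(d,\ell)$ of the introduction are closed under minors.

\subsection{Quantum Isomorphisms and Quantum Automorphism Groups}

A \emph{coloured graph} has colours $c(x,x)$ on its vertices and $c(x,x')$ on its ordered pairs of adjacent vertices. The two kinds of colour are different, and we put $c(x,x')=0$ on all other pairs. A \emph{magic unitary} is a matrix of projections whose rows and columns sum to $1$. A \emph{quantum isomorphism} $X\to Y$ is a magic unitary $u=[u_{xy}]_{x\in V(X),y\in V(Y)}$ on a non-zero Hilbert space such that $u_{xy}u_{x'y'}=0$ whenever $c(x,x')\neq c(y,y')$. If one exists, we write $X\cong_q Y$. The universal $C^*$-algebra for these relations is denoted by $C(\QIso(X,Y))$, and $C(\Qut(X))=C(\QIso(X,X))$ \cite{Banica}. Two vertices $x,y$ of $X$ are in the same \emph{quantum orbit} if $u_{xy}\neq0$ in $C(\Qut(X))$.

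We use the following standard facts \cite{LMR,NT,Wang}. The entries of a magic unitary of size at most three commute. The transpose of a quantum isomorphism $u\colon X\to Y$ is a quantum isomorphism $Y\to X$, and $u$ can be composed with $v\colon Y\to Z$ to give $[\sum_y u_{xy}\otimes v_{yz}]$. The Haar state of $\Qut(X)$ is a trace, and it is faithful on the $*$-algebra generated by the entries. Its GNS representation therefore gives a quantum automorphism $w$ in a von Neumann algebra with a faithful normal tracial state, such that every polynomial identity satisfied by the entries of $w$ holds for all quantum automorphisms of $X$.

We say that $u$ \emph{preserves} a pair of scalar matrices $(M,M')$ if $Mu=uM'$. Equivalently, $u_{xy}u_{x'y'}=0$ whenever $M_{xx'}\ne M'_{yy'}$. The adjacency matrices $(A_X,A_Y)$ are preserved, and so are the all-ones matrices and the indicator matrices of each colour. Preserved pairs are closed under sums, products, transposition and entrywise functions. We identify relations with their indicator matrices. For instance, if a symmetric relation is preserved, then so is the relation of lying in the same component of it.

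\begin{lemma}[{see \cite[Section 3]{FMP}}]\label{lem:blocks}
Suppose that $u$ preserves a pair of equivalence relations, defined on subsets of $V(X)$ and $V(Y)$. For classes $B\ni x$ and $B'\ni y$, the projection
\[ e_{BB'}=\sum_{x'\in B}u_{x'y}=\sum_{y'\in B'}u_{xy'} \]
does not depend on $x$ and $y$, and $[e_{BB'}]$ is a magic unitary. If $e_{BB'}\ne0$, then the block of $u$ indexed by $B\times B'$ is a quantum isomorphism $X[B]\to Y[B']$ on the range of $e_{BB'}$.
\end{lemma}

\subsection{Classical Sets of Vertices}\label{subsec:classical}

Let $u\colon X\to Y$ be a quantum isomorphism. A vector $\xi$ \emph{matches} a function $f$ on $V(X)$ with a function $f'$ on $V(Y)$ if $u_{xy}\xi=0$ whenever $f(x)\ne f'(y)$. This is equivalent to $u(f'\otimes\xi)=f\otimes\xi$. The pairs matched by $\xi$ are therefore closed under entrywise operations and under multiplication by preserved matrices. If $\xi\neq0$, then $f$ and $f'$ take each value equally often.

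For $U\subseteq V(X)$ and $U'\subseteq V(Y)$, let $u[U,U']$ be the projection onto the space of vectors matching the indicator functions of $U$ and $U'$. Writing $u_{U,y}=\sum_{x\in U}u_{xy}$, this is the meet of the projections $u_{U,y}$ for $y\in U'$ and $1-u_{U,y}$ for $y\notin U'$. If $u[U,U']\ne0$, then $|U|=|U'|$ and $|N(U)|=|N(U')|$, and the two sets have the same degrees, both in the whole graph and in the induced subgraph.

\begin{definition}
A set $U\subseteq V(X)$ is \emph{classical} if $\sum_{U'}u[U,U']=1$ for every quantum isomorphism $u$ from $X$ to any graph. Equivalently, the projections $u_{U,y}$ always commute.
\end{definition}

Singletons are classical. So is any set whose indicator function is obtained from that of a classical set by entrywise operations and multiplication by $A_X$. We need one more example, which is a local form of an argument of Schmidt \cite{Schmidt}.

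\begin{lemma}\label{lem:edge}
An edge $\{x,z\}$ that lies in no $4$-cycle is classical.
\end{lemma}
\begin{proof}
The relation of being joined by an edge in no $4$-cycle is preserved. For $y\ne y'$, the product $u_{xy}u_{zv}u_{xy'}$ thus vanishes unless $v$ is a common neighbour of $y$ and $y'$ and $yv$ lies in no $4$-cycle. There is at most one such $v$, and the sum of the products over all $v$ is $u_{xy}u_{xy'}=0$. So they all vanish, and $u_{xy}u_{zv}=u_{xy}u_{zv}u_{xy}$ is self-adjoint. Hence the rows $x$ and $z$ of $u$ commute.
\end{proof}

\section{Separators and Quantum Isomorphisms}\label{sec:separators}

\subsection{An Inequality for Projections}

Let $\calM$ be a von Neumann algebra with a faithful normal tracial state $\tau$. For a matrix $T$ over $\calM$, let $\rk T$ and $\nul T$ be the values of $\Tr\otimes\tau$ on the projections onto the closed range and the kernel of $T$. Their sum is the number of columns, and $\rk T=\rk T^*$. If $N$ is a projection and $K$ is the kernel projection of $T$, then $\rk(TN)=\rk N-\rk(N\wedge K)$. Moreover, $\rk T=\sup_{\epsilon>0}(\Tr\otimes\tau)(T^*T(T^*T+\epsilon)^{-1})$ is lower semicontinuous in norm.

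\begin{lemma}\label{lem:pencil}
For matrices $S,T$ over $\calM$ of the same size, $\nul(S+zT)\le\nul S$ for all but countably many $z\in\bbC$.
\end{lemma}
\begin{proof}
Let $z_1,z_2,\dots$ be distinct and non-zero, let $K_j$ be the kernel projection of $S+z_jT$, and put $N_j=K_1\vee\dots\vee K_j$. As $(S+z_{j+1}T)K_i=(1-z_{j+1}/z_i)SK_i$, the matrices $(S+z_{j+1}T)N_j$ and $SN_j$ have the same closed range. Hence $\rk(N_j\wedge K_{j+1})\le\nul S$, and so $\rk N_{j+1}-\rk N_j\ge\rk K_{j+1}-\nul S$. Since $\rk N_j$ is bounded, for each $\epsilon>0$ only finitely many $z$ satisfy $\nul(S+zT)>\nul S+\epsilon$.
\end{proof}

Let $P_1,\dots,P_n\in\calM$ be projections and let $1\le k<n$. For a complex $nm\times km$ matrix $y$, divided into blocks $y_1,\dots,y_n$ of size $m\times km$, let $T_P(y)$ be the block column with entries $(1-P_v)\otimes y_v$.

\begin{lemma}\label{lem:generic}
Suppose that $\sum_vP_v\le n-k$, and let $\epsilon>0$. For all large $m$, the set of $y$ with $\nul T_P(y)<\epsilon m$ is open and dense.
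\end{lemma}
\begin{proof}
The set is open by semicontinuity. If it contains a point $y^0$, then by Lemma~\ref{lem:pencil} it contains $y+z^{-1}y^0$ for every $y$ and all but countably many $z$, so it is dense. It remains to find one point.

Put $D=\sum_v(1-P_v)\ge k$ and $c_v=D^{-1/2}(1-P_v)D^{-1/2}$. Then $\sum_vc_v=1$ and $0\le c_v\le1/k$. Let $b_{vi}=c_v$ for $i\le k$, and $b_{vi}=(1-kc_v)/(n-k)$ for $k<i\le n$. These are positive elements, and all rows and columns of $[b_{vi}]$ sum to $1$. Let $G$ be the block matrix $[b_{vi}^{1/2}\otimes g_{vi}]$, where the $g_{vi}$ are $m\times m$ matrices with independent complex Gaussian entries of variance $1/m$.

By Wick's formula \cite[Lecture 22]{NS}, the expected normalised trace of $(G^*G)^p$ is a sum over the pairings of the factors $G^*$ with the factors $G$, and the crossing pairings contribute $O(m^{-2})$. Each non-crossing pairing contributes $1$, since it can be evaluated by repeatedly contracting two neighbouring factors to $\mathbb E[G^*G]=1$ or $\mathbb E[GG^*]=1$. So the moments tend to the Catalan numbers, and the expected spectral measure of $G^*G$ converges weakly to the Marchenko--Pastur law. This law has no atom at $0$, whence $\mathbb E[\nul G]=o(m)$.

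Take $y_v=(g_{v1}\ \cdots\ g_{vk})$, and let $G_0$ consist of the first $k$ block columns of $G$. Then $G_0^*G_0=(D^{-1/2}\otimes 1)T_P(y)^*T_P(y)(D^{-1/2}\otimes 1)$. Therefore $\nul T_P(y)=\nul G_0\le\nul G$.
\end{proof}

\begin{proposition}\label{prop:menger}
Let $X$ be a $k$-connected graph on $n$ vertices. Let $P_v,Q_v\in\calM$ be projections, for $v\in V(X)$, such that $P_vQ_{v'}=0$ whenever $v'\in N[v]$. If $\sum_vP_v\le n-k$ and $\sum_vQ_v\le n-k$, then
\[ \sum_v\tau(P_v+Q_v)\le n-k. \]
\end{proposition}
\begin{proof}
Fix $\epsilon>0$, and take $m$ large enough for Lemma~\ref{lem:generic} to apply to both families. Let $\calZ$ be the set of complex matrices $M$, with $m\times m$ blocks $M_{vv'}$ indexed by $V(X)$, such that $M_{vv'}=0$ for $v'\notin N[v]$, the rank of $M$ is $(n-k)m$, and no non-zero vector in $\ker M$ or $\ker M^*$ vanishes on $k$ of the blocks. This set is closed under adjoints.

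By \cite{LSS}, there are vectors $z_v\in\mathbb R^{n-k}$, any $n-k$ of which are linearly independent, such that $z_v\perp z_{v'}$ for $v'\notin N[v]$. Their Gram matrix, tensored with the $m\times m$ identity, lies in $\calZ$. So $\calZ\ne\emptyset$.

Call $M\in\calZ$ \emph{$P$-good} if $\nul T_P(y)<\epsilon m$, where the columns of $y$ form a basis of $\ker M$. This is an open condition in $\calZ$, and we claim that it is dense. For each $v$ choose a set $J_v\subseteq N[v]$ of size $k$. The square matrix $y_{J_v}$, formed by the blocks of $y$ indexed by $J_v$, is invertible. Given $\tilde y$ near $y$, subtract $(M\tilde y)_v\,\tilde y_{J_v}^{-1}$ from the blocks of $M$ in row $v$ and columns $J_v$. This gives a matrix $\tilde M$ near $M$ with $\tilde M\tilde y=0$. It follows that $\tilde M\in\calZ$, with kernel spanned by the columns of $\tilde y$, and the claim follows from Lemma~\ref{lem:generic}.

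We can therefore choose $M\in\calZ$ such that $M$ is $P$-good and $M^*$ is $Q$-good. Let $\mathbf P$ and $\mathbf Q$ be the block diagonal projections with blocks $P_v\otimes1$ and $Q_v\otimes1$. The kernel of $M$ meets the range of $\mathbf P$ in a space of dimension $\nul T_P(y)$, so $\rk(M\mathbf P)\ge\rk\mathbf P-\epsilon m$. Likewise $\rk(\mathbf QM)\ge\rk\mathbf Q-\epsilon m$. As $\mathbf QM\mathbf P=0$, we have $\rk(M\mathbf P)+\rk(\mathbf QM)\le\rk M=(n-k)m$. Now divide by $m$ and let $\epsilon\to0$.
\end{proof}

\subsection{Minimal Tight Sets}

The next result is our main source of classical sets.

\begin{theorem}\label{thm:classical}
Let $X$ be $k$-connected, and let $U\subseteq V(X)$ be non-empty and classical. Let $A$ be inclusion-minimal among the tight sets containing $U$. If $A$ is small, then $A$ is classical.
\end{theorem}
\begin{proof}
Let $w$ be the quantum automorphism given by the Haar state $\tau$, and put $e=w[U,U]$. For a family of projections $F=(F_v)_{v\in V(X)}$, define
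\[ \overline F_v=\bigvee_{v'\in N[v]}F_{v'},\qquad \partial F=\sum_v\tau(\overline F_v-F_v). \]
The operation $F\mapsto\overline F$ is monotone and commutes with joins. Together with $\tau(p\vee q)+\tau(p\wedge q)=\tau(p)+\tau(q)$, this gives $\partial(F\vee F')+\partial(F\wedge F')\le\partial F+\partial F'$.

Let $P_v=w_{A,v}$. Since $w$ commutes with $A_X+I$, we have $\overline P_v=w_{N[A],v}$, so $\partial P=k$. Let $E_v=e$ for $v\in A$ and $E_v=0$ otherwise, so that $\partial E=k\tau(e)$. The family $F=P\vee E$ satisfies
\[ \sum_vF_v\le|A|+\sum_vP_v=2|A|\le n-k,\qquad \sum_v(1-\overline F_v)\le\sum_v(1-\overline P_v)\le n-k. \]
Proposition~\ref{prop:menger}, applied to $F_v$ and $1-\overline F_v$, gives $\partial F\ge k$. Hence $G=P\wedge E$ satisfies $\partial G\le k\tau(e)$.

For $0\le\theta<\tau(e)$, let $A_\theta=\{v:\tau(G_v)>\theta\}$. Then $U\subseteq A_\theta\subseteq A$, and $\tau(\overline G_v)>\theta$ for all $v\in N[A_\theta]$. Consequently
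\[ \int_0^{\tau(e)}|N(A_\theta)|\,d\theta\le\partial G\le k\tau(e). \]
The integrand is at least $k$, so for almost every $\theta$ the set $A_\theta$ is tight and therefore equals $A$. Thus $e\le P_v$ for $v\in A$. Since $\sum_vP_v=|A|$, we also get $eP_v=0$ for $v\notin A$. We have shown that $w[U,U]\le w[A,A]$. As $U$ is classical, $w[U,U]$ is a polynomial in the entries of $w$, so this inequality holds for every quantum automorphism of $X$.

Now let $u\colon X\to Y$ be a quantum isomorphism, and apply the inequality to the quantum automorphism $[\sum_yu_{xy}\otimes u_{x'y}]_{x,x'}$. If $\xi,\eta$ lie in the range of $u[U,U']$, then $\xi\otimes\eta$ matches $U$ with $U$, and hence $A$ with $A$. So $\sum_yu_{xy}\xi\otimes u_{x'y}\eta=0$ for $x\in A$ and $x'\notin A$. The terms of this sum are orthogonal, so each of them vanishes. For every $y$, then, the projection $u[U,U']$ is annihilated either by all $u_{xy}$ with $x\in A$, or by all $u_{x'y}$ with $x'\notin A$. If $A'$ is the set of $y$ of the second kind, then $u[U,U']\le u[A,A']$. Summing over $U'$ shows that $A$ is classical.
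\end{proof}

\subsection{Separators of Order at Most Three}

We now choose the sets along which a graph will be cut. Vertices of degree three need special care.

\begin{definition}
In a $3$-connected graph with at least five vertices, a tight set is \emph{trivial} if it is a clique of vertices of degree three. It is then a single vertex, an edge of a triangle, or a triangle. Such a graph is \emph{almost $4$-connected} if it has no separating triangle and every separator of order three leaves exactly two components, one of which is trivial. A graph is \emph{basic} if it is complete, a cycle, a wheel, the triangular prism, $K_{3,3}$, or almost $4$-connected.
\end{definition}

Let $D$ be the set of vertices of degree three that lie in exactly one triangle. For $z\in D$, let $z^*$ be the neighbour of $z$ outside that triangle. The edge $zz^*$ lies in no triangle.

\begin{construction}\label{con:family}
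Let $X$ be connected. If $X$ is complete, $4$-connected, a cycle, a wheel, the prism or $K_{3,3}$, put $\calA(X)=\emptyset$. Otherwise let $k\le3$ be the connectivity of $X$. Let $\calA(X)$ be the first non-empty family in the following list, or $\emptyset$ if there is none.
\begin{enumerate}[label=(\alph*)]
\item If $k=2$: the components of the subgraph induced by the vertices of degree two.
\item If $k=3$: the singletons $\{z\}$, where $z$ has degree three and either has a twin or has a triangle as its neighbourhood.
\item If $k=3$: the components of the subgraph induced by the vertices of degree three that lie in exactly two triangles.
\item If $k=3$: the components of the subgraph induced by $\{z\in D: z^*\notin D\}$.
\item The sets of minimum size among the small tight sets, where trivial sets are disregarded if $k=3$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:rule-e}
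Suppose that $k=3$ and the construction reaches (e). Then the members of $\calA(X)$ are connected, classical and pairwise non-touching. If there are none, then $X$ is almost $4$-connected.
\end{lemma}
\begin{proof}
As (b), (c) and (d) gave nothing, vertices of degree three have no twins and lie in at most one triangle, and $z^*\in D$ for all $z\in D$. We record two consequences.
\begin{enumerate}[label=(\arabic*)]
\item \emph{If $z,z'\in D$ lie in a common triangle, then $z^*$ and $z'^*$ are distinct and non-adjacent.} They are distinct because $zz^*$ lies in no triangle. If they were adjacent, they would lie in a common triangle. The set $\{z,z',z^*,z'^*\}$ would then have at most two neighbours, and $X$ would be the prism.
\item \emph{If a separator of order three leaves two trivial components, then it leaves no other.} The two components are not both singletons, so one of them contains some $z\in D$ with $z^*$ in the separator. A third component would give $z^*$ three pairwise non-adjacent neighbours, contrary to $z^*\in D$.
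\end{enumerate}
Note also that the neighbourhood of a trivial set $T$ with $|T|\ge2$ consists of the vertices $z^*$ for $z\in T$, together with the third vertex of the triangle if $|T|=2$. By (1), each such $z^*$ has no neighbour in $N(T)$ and only one in $T$.

All components left by a separator of order three are small, except possibly the largest. If $\calA(X)=\emptyset$, the small ones are trivial, so by (2) there are exactly two components. The separator is not a triangle, by (b) and the preceding paragraph. Thus $X$ is almost $4$-connected.

Now let $A\in\calA(X)$. Every tight proper subset of $A$ is trivial, so $A$ is connected by (2).

\emph{The set $A$ is solid.} Otherwise, by Lemma~\ref{lem:uncross}, there is $x\in A$ such that $T=A\setminus\{x\}$ is trivial, $x\in N(T)$, and $x$ has exactly one neighbour outside $N[T]$. If $T=\{z\}$, then $x$ has exactly one neighbour in $N(T)$, since it has degree at least three and $z$ lies in at most one triangle. So $A$ is trivial. If $|T|\ge2$, then $x$ is not of the form $z^*$ with $z\in T$, as it would have degree two. So $x$ completes $T$ to a triangle and has no neighbour in $N(T)$. Again $A$ is trivial, a contradiction.

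\emph{Distinct members $A,A'$ do not touch.} By Lemma~\ref{lem:uncross}, it suffices to show that $T=A\cap A'$ is empty. Suppose not. Put $S=N(A)$ and $B=V(X)\setminus N[A]$, and define $S',B'$ likewise. Let $p=|S\cap A'|$, $q=|S'\cap A|$ and $r=|S\cap S'|$. By Lemma~\ref{lem:uncross}, $N(T)$ is the union of these three sets and $p+q+r=3$. Hence $|S\cap B'|=q$. By connectedness $p,q\ge1$, and by symmetry we may assume $q=1$. Write $S\cap B'=\{s\}$ and $S'\cap A=\{x\}$.

The vertex $s$ has two neighbours in $A$ and none in $A'$, so $T_1=A\cap B'$ is non-empty. Its neighbours lie in $\{s,x\}\cup(S\cap S')$. Therefore $S\cap S'$ is a single vertex $h$, we have $p=1$, and $T_1$ is trivial with $N(T_1)=\{s,x,h\}$. By symmetry, $h$ also has a neighbour in $T_2=A'\cap B$. The sets $T,T_1,T_2$ are pairwise non-touching and each contains a neighbour of $h$, so $h\notin D$. If $T_1=\{z\}$, then $s$ is adjacent to $z$ and $x$, so $z\in D$ and $h=z^*\in D$. If $|T_1|\ge2$, then $T_1=\{z,z'\}$ and $\{s,x\}=\{z^*,z'^*\}$, so $s$ has only one neighbour in $A$. Both cases are contradictory.

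\emph{The set $A$ is classical.} By Theorem~\ref{thm:classical}, it suffices to find a classical set $U\subseteq A$ that lies in no trivial set. A vertex of degree at least four will do, so assume that all vertices of $A$ have degree three. Then $|A|\ge3$, as $A$ is solid. Since $A$ is connected and not trivial, it contains an edge $xz$ that lies in no triangle, and we may assume that $x$ has at least two neighbours in $A$. If $x\in D$, take $U=\{x,x^*\}=\{x,z\}$, which is classical by Section~\ref{subsec:classical}.

Otherwise $x$ lies in no triangle, and any classical $U\subseteq A$ that properly contains $\{x\}$ will do. We take $x$ together with its neighbours of degree three, unless one of these is a vertex $s\notin A$. In that case $N(x)=\{z,z',s\}$ with $z,z'\in A$. The neighbours of $s$ are $x$, another vertex $x'\in A$, and a vertex outside $N[A]$. For $v\in N(x)$, let $\nu(v)=(A_X^3)_{xv}-5$ be the number of $4$-cycles through $xv$. If $\nu$ is not constant on $N(x)$, take $U=\{x\}\cup\{v\in N(x):\nu(v)=j\}$ for a value $j\neq\nu(s)$ of $\nu$. If $\nu$ is constant, then its value is even, because $\sum_v\nu(v)$ is even. Every $4$-cycle through $xs$ passes through $x'$, so $\nu(s)\ge2$ would make $x'$ a twin of $x$. Hence $\nu=0$, and $U=\{x,z\}$ is classical by Lemma~\ref{lem:edge}.
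\end{proof}

\begin{proposition}\label{prop:family}
For connected $X$, the family $\calA(X)$ can be computed in polynomial time, and the following hold.
\begin{enumerate}[label=\roman*.]
\item Its members are connected and pairwise non-touching, with $1\le|N(A)|\le3$ and $N[A]\ne V(X)$.
\item The graphs $X-\bigcup\calA(X)$ and $X[N[A]]$, for $A\in\calA(X)$, remain minors of $X$ when the respective sets $N(A)$ are turned into cliques.
\item If $\calA(X)=\emptyset$, then $X$ is basic.
\item Every quantum isomorphism $X\to Y$ preserves the relations of lying in the same member of $\calA(X)$ and of $\calA(Y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textit{i.} In (a), the members are paths, and the claim holds because $X$ is not a cycle.

In (b), we must show that the chosen vertices are independent. If $N(z)$ is a triangle, then no neighbour of $z$ has a twin. Nor is a neighbour $z'$ of the same kind as $z$, since $\{z,z'\}$ would have only two neighbours. If two adjacent vertices of degree three both have twins, then these four vertices have at most two neighbours, and $X$ is a wheel or $K_{3,3}$.

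In (c), the neighbourhood of a chosen vertex $z$ is a path. Its middle vertex $h$ has degree at least four, as otherwise $|N(\{z,h\})|=2$. Two adjacent chosen vertices have a unique common neighbour, which is the middle vertex for both. So a member $A$ is a path or a cycle joined to a single vertex $h$, and $N(A)$ consists of $h$ and at most two of its neighbours. If $N[A]=V(X)$, then $X$ is a wheel.

In (d), a member $A$ lies in a triangle, so $|N(A)|\le3$. If $N[A]=V(X)$, then $X$ is the prism.

In (e), the case $k=3$ is Lemma~\ref{lem:rule-e}. For $k\le2$, the members are connected by minimality and disjoint by Lemma~\ref{lem:uncross}. If $k=1$, two adjacent members would have a union without neighbours. If $k=2$, the members have at least two vertices, because (a) gave nothing. They are therefore solid and non-touching, by Lemma~\ref{lem:uncross}.

In all cases the members are components left by separators of order $k\le 3$, which gives the running time.

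\textit{ii.} This is clear for $k\le2$. Let $k=3$, and let $W$ be tight. If $X[N[W]]$ contains a cycle, then three disjoint paths from $N(W)$ to that cycle lie in $N[W]$, and they give a triangle on $N(W)$ by contraction. There is such a cycle unless $|W|=1$ and $N(W)$ is independent, because a forest with at most three leaves has at most one vertex of degree at least three. This proves the claim for $X-\bigcup\calA(X)$: take for $W$ the members of $\calA(X)$, or their twin classes in case (b).

For $X[N[A]]$, case (b) yields $K_4$, which is a minor of every $3$-connected graph. In the other cases take $W=V(X)\setminus N[A]$. In (c) the set $N(A)$ contains an edge, and in (e) we have $|W|\ge|A|\ge2$. In (d), a vertex $z^*$ with $z\in A$ has only one neighbour in $A$, so it has two in $W$ or one in $N(A)$.

\textit{iii.} For $k\le2$ the family in (e) is non-empty. For $k=3$ use Lemma~\ref{lem:rule-e}.

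\textit{iv.} Complete graphs, cycles, wheels, the prism and $K_{3,3}$ are recognised from degrees, triangles and the components of subgraphs defined by degrees, so each is quantum isomorphic only to itself. Suppose that $X$ and $Y$ are not among these and not both $4$-connected, say $X$ has connectivity $k\le3$ and $Y$ is $k$-connected. A smallest tight set $A$ of $X$ is small, and it is classical by Theorem~\ref{thm:classical} applied to one of its vertices. Any $A'$ with $u[A,A']\neq0$ is a small tight set of $Y$. So the construction uses the same $k$ for both graphs.

The families (a)--(d) are defined by preserved matrices. Hence the same rule is used for both graphs, and only (e) remains. There the members are classical, by Theorem~\ref{thm:classical} and Lemma~\ref{lem:rule-e}. If $u[A,A']\ne0$, then $A$ and $A'$ agree in size, tightness and triviality. Applying this to $u$ and its transpose, we find that $[u[A,A']]$ is a magic unitary indexed by $\calA(X)\times\calA(Y)$. Let $R,R'$ be the two relations. The $(x,y)$ entries of $Ru$ and $uR'$ both equal $u[A,A']$ if $x\in A\in\calA(X)$ and $y\in A'\in\calA(Y)$, and both vanish if there are no such $A,A'$.
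\end{proof}

\section{Quantum automorphism groups of connected graphs}

We now cut a graph repeatedly along the families $\calA$ and describe its quantum automorphism group in terms of the resulting pieces. We cannot simply label the vertices of each separator on both sides, since this may impose commutation relations that do not hold in $\Qut(X)$; the graph $K_{3,n}$ is an example. What passes through a separator is its set of twin classes, as seen from the part that is cut off.

\subsection{Networks}

\begin{definition}
A \emph{network} is a coloured graph whose vertices are partitioned into \emph{cores} and \emph{sockets}, as follows.
\begin{enumerate}[label=\roman*.]
\item Each core induces a connected graph, and each socket is a clique with at most three vertices.
\item Each socket $t$ is attached to one core. The vertices of $t$ have non-empty, disjoint neighbourhoods in that core, and their union is a clique $K_t$ with at most three vertices. A core together with its sockets is a \emph{piece}.
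\item The sockets are paired off, and each pair is joined by a perfect matching, called a \emph{link}. There are no further edges.
\item The pieces and links form a tree, in which one piece is the \emph{root}.
\end{enumerate}
The colours must tell core vertices from socket vertices, links from other edges, and the root from the other pieces.
\end{definition}

Cores, sockets and pieces are components of preserved relations, so Lemma~\ref{lem:blocks} applies to them.

\begin{construction}\label{con:split}
Given a network, let $\calB$ be one of the following two families of disjoint sets.
\begin{enumerate}[label=(\Roman*)]
\item For each core $C$ and each $A\in\calA(C)$, the union of $A$ and all sockets $t$ with $K_t\cap A\neq\emptyset$.
\item For each clique $K$ that equals $K_t$ for at least two sockets $t$, the union of these sockets.
\end{enumerate}
For $B\in\calB$, let $S_B$ be the neighbourhood of $B$ in its piece. It is $N_C(A)$ or $K$, respectively. Partition $S_B$ into \emph{classes}, placing two vertices together if they have the same colours to and from every vertex of $B$. Classes coming from different sets $B$ are regarded as distinct.

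To \emph{split} the network, do the following for all $B\in\calB$ at once. For each class $\delta\subseteq S_B$, add a path $\delta_0\delta_1\delta_2$. Join $\delta_0$ to all vertices of $\delta$. Join $\delta_2$ to $B$ as the vertices of $\delta$ were joined, with the same colours, and delete the edges between $B$ and $S_B$. Turn $S_B$ and each of the three sets $\{\delta_i\}_\delta$ into cliques. The sets $\{\delta_0\}_\delta$ and $\{\delta_1\}_\delta$ become linked sockets, and $B\cup\{\delta_1,\delta_2\}_\delta$ becomes a new, non-root piece. The other new edges and the new vertices receive fresh colours that record their role and the number of the current round, and the colours of the vertices of $B$ are marked as having moved in this round.
\end{construction}

The result is again a network. The new pieces of type (II) are called \emph{hubs}. Their cores are cliques with at most three vertices.

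\begin{lemma}\label{lem:split}
Let two networks be split in the same round, using the same type of family. Every quantum isomorphism between them extends uniquely to the split networks, and every quantum isomorphism of the split networks arises in this way.
\end{lemma}
\begin{proof}
Let $u$ be a quantum isomorphism of the original networks. We first check that it preserves the relation of lying in the same member of $\calB$. Let $L$ be the preserved matrix relating each vertex of a socket $t$ to the vertices of $K_t$, and each core vertex to itself. By Lemma~\ref{lem:blocks} and Proposition~\ref{prop:family}, the relation $R$ of lying in the same member of some $\calA(C)$ is preserved. For type (I), our relation is the support of $LRL^T$. For type (II), it can be read off from $LL^T$ and the sizes of the sockets.

Fix $B$ and $B'$, and put $e=e_{BB'}$. For a pair of non-zero colours $i$, let $M_i(x,a)=1$ if $x$ lies in a member $B_1\in\calB$, $a\in S_{B_1}$ and $(c(x,a),c(a,x))=i$, and let $M_i(x,a)=0$ otherwise. These matrices are preserved. For a vertex $b$ of the second network, $\pi_b(f)=\sum_af(a)u_{ab}$ is multiplicative in $f$. If $f=M_i(x,\cdot)$ with $x\in B$, then $\pi_b(f)=\sum_yu_{xy}M_i'(y,b)$. This commutes with $e$, and
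\[ e\,\pi_b(f)=\sum_{y\in B'}u_{xy}M_i'(y,b). \]
The right-hand side vanishes for $b\notin S_{B'}$ and otherwise depends only on the class of $b$. The indicator function of a class $\delta\subseteq S_B$ is a polynomial without constant term in the functions $f$. Therefore $e\,u_{\delta,b}$ is a projection that vanishes for $b\notin S_{B'}$ and depends only on the class $\delta'$ of $b$ otherwise. We denote it by $w_{\delta\delta'}$.

By symmetry, $e\sum_{b\in\delta'}u_{ab}$ is a projection $w'_{\delta\delta'}$ that does not depend on $a\in\delta$. Summing over $\delta\times\delta'$ gives $|\delta'|w_{\delta\delta'}=|\delta|w'_{\delta\delta'}$. So $w=w'$, and $w_{\delta\delta'}=0$ unless $|\delta|=|\delta'|$. From $|\delta|e=\sum_be\,u_{\delta,b}$ we now get $\sum_{\delta'\subseteq S_{B'}}w_{\delta\delta'}=e$, and likewise for columns. Thus $w$ is a magic unitary, indexed by all classes of the two networks.

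Extend $u$ by a copy of $w$ on each of the three layers of new vertices. Since $w_{\delta\delta'}\le e_{BB'}$, the extension preserves the relation of belonging to, or coming from, the same member of $\calB$. It also preserves the incidence between classes and their elements, because
\begin{equation}\label{eq:incidence}
u_{\delta,b}=\sum_{B'}e_{BB'}u_{\delta,b}=\sum_{\delta'\ni b}w_{\delta\delta'}.
\end{equation}
All colours of the split networks are obtained from these relations and the old colours by products and entrywise functions. So the extension is a quantum isomorphism.

Conversely, a quantum isomorphism of the split networks restricts to the old vertices and acts by the same matrix $w$ on the three layers. It preserves the matrices $M_i$, which are recovered by following the paths $\delta_2\delta_1\delta_0$. Its restriction is therefore a quantum isomorphism of the original networks. Finally, it preserves the new pieces and satisfies $u_{\delta,b}=\sum_{\delta'\ni b}w_{\delta\delta'}$ as in \eqref{eq:incidence}, which forces $w_{\delta\delta'}=e_{BB'}u_{\delta,b}$ for $b\in\delta'$.
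\end{proof}

Regard a connected graph $X$ on $n$ vertices as a network with a single core. Let $\widehat X$ be the result of $n$ rounds of type (I), followed by one round of type (II).

\begin{theorem}\label{thm:network}
The network $\widehat X$ can be computed in polynomial time, and the following hold.
\begin{enumerate}[label=\roman*.]
\item Every core of $\widehat X$ is a basic graph and a minor of $X$.
\item In every piece other than a hub, distinct sockets $t$ have distinct cliques $K_t$.
\item For connected $X,Y$ on $n$ vertices, extension and restriction give an isomorphism $C(\QIso(X,Y))\cong C(\QIso(\widehat X,\widehat Y))$. In particular, $\Qut(X)\cong\Qut(\widehat X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
A round of type (I) replaces a core $C$ with $\calA(C)\neq\emptyset$ by the graphs in Proposition~\ref{prop:family}~\textit{ii.}, except that the new cores keep only one vertex of each class. These are connected proper minors of $C$, so after $n$ rounds all cores are basic. This proves \textit{i.} Point \textit{ii.} is ensured by the last round, and \textit{iii.} follows from Lemma~\ref{lem:split}.

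For the running time, note that $\sum_C\max(|C|-3,0)$ never increases. So at any time at most $n$ cores have more than three vertices. The only smaller core that splits is the path on three vertices, and it yields three complete graphs. Hence $O(n^3)$ pieces are created in total.
\end{proof}

\subsection{Gluing the Pieces}

Fix connected graphs $X$ and $Y$ on $n$ vertices, possibly equal. Each non-root piece of $\widehat X$ or $\widehat Y$ has one \emph{parent socket}, whose link leads towards the root. All other sockets are \emph{child sockets}. We add to the colour of each vertex the depth of its piece and, where applicable, the kind of its socket. These data are preserved by all quantum isomorphisms.

A \emph{socket pair} is an ordered pair $(x,x')$ of vertices of one socket, where $x=x'$ is allowed. We write $\bar x$ for the partner of $x$ across the link. A \emph{socket colouring} $\gamma$ assigns colours to the socket pairs of both networks so that $\gamma(x,x')=\gamma(\bar x,\bar x')$. For pieces or unions of pieces $P,P'$, let $C_\gamma(P,P')$ be their quantum isomorphism algebra after the colours have been refined by $\gamma$.

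Two socket pairs $(x,x')$ in a piece $P$ and $(y,y')$ in a piece $P'$ are \emph{$\gamma$-equivalent} if $u_{xy}u_{x'y'}\ne0$ in $C_\gamma(P,P')$. Transposition and composition show that this is an equivalence relation. We call $\gamma$ \emph{stable} if any two pairs of the same colour, both in parent sockets or both in child sockets, are $\gamma$-equivalent.

\begin{lemma}\label{lem:stable}
There is a stable socket colouring $\gamma$ that is preserved by all quantum isomorphisms between the networks $\widehat X,\widehat Y$, including their quantum automorphisms. It can be computed in polynomial time with an oracle for $\gamma$-equivalence.
\end{lemma}
\begin{proof}
Start with a constant colouring. Given $\gamma$, recolour each pair in a child socket, as well as its partner, by the $\gamma$-equivalence class of the pair followed by that of the partner. This refines $\gamma$. When the number of colours stops growing, $\gamma$ is stable.

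Suppose that $u$ preserves $\gamma$ and that $u_{xy}u_{x'y'}\ne0$ for two socket pairs. By Lemma~\ref{lem:blocks} the pairs are $\gamma$-equivalent. So are their partners, since $u_{\bar x\bar y}=u_{xy}$. Hence $u$ preserves the new colouring too.
\end{proof}

Fix this $\gamma$. For sockets $t,t'$ of the same kind, let $\Sigma(t,t')$ be the set of $\gamma$-preserving bijections $t\to t'$. The entries of a quantum isomorphism indexed by $t\times t'$ commute. Hence
\[ p_\sigma=\prod_{x\in t}u_{x\sigma(x)},\qquad\sigma\in\Sigma(t,t'), \]
are orthogonal projections with sum $e_{tt'}$, and $u_{xy}=\sum_{\sigma(x)=y}p_\sigma$. Each $\sigma$ induces a bijection $\bar\sigma$ of the partner sockets. For a piece $P$, let $Z_P$ be the union of $P$ and its descendants.

\begin{theorem}\label{thm:gluing}
Let $P,P'$ be pieces of the same depth.
\begin{enumerate}[label=\roman*.]
\item The algebra $C_\gamma(Z_P,Z_{P'})$ is the universal $C^*$-algebra generated by a unital copy of $C_\gamma(P,P')$ and not necessarily unital copies of $C_\gamma(Z_Q,Z_{Q'})$, for all children $Q$ of $P$ and $Q'$ of $P'$, subject to the relations
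\[ p_\sigma=p_{\bar\sigma}\qquad(\sigma\in\Sigma(t,t')), \]
where $t$ and $t'$ are the sockets of $P$ and $P'$ linked to $Q$ and $Q'$.
\item All of these algebras embed into $C_\gamma(Z_P,Z_{P'})$.
\end{enumerate}
If $P$ and $P'$ are the roots of $\widehat X$ and $\widehat Y$, then $C_\gamma(Z_P,Z_{P'})\cong C(\QIso(X,Y))$.
\end{theorem}
\begin{proof}
\textit{i.} A quantum isomorphism $Z_P\to Z_{P'}$ preserves depth, so it restricts to $P\to P'$. The sets $Z_Q$ are the components of $Z_P-P$, so Lemma~\ref{lem:blocks} provides the other copies. Preservation of the links from $P$ to its children says exactly that $u_{xy}=u_{\bar x\bar y}$, that is, $p_\sigma=p_{\bar\sigma}$.

Conversely, the relations imply that the unit of the copy of $C_\gamma(Z_Q,Z_{Q'})$ is $e_{tt'}$. Since $[e_{tt'}]$ is a magic unitary, the given blocks assemble into a magic unitary indexed by $Z_P\times Z_{P'}$. Blocks in the same row or column have orthogonal units. It follows that this magic unitary preserves the colours within the sets $Z_Q$ and the non-edges between them. It preserves the colours within $P$, and the relations take care of the links.

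\textit{ii.} We use induction on the height of $P$, and we may assume that $C_\gamma(P,P')\neq0$ or that some $\Sigma(t,t')$ is non-empty, as otherwise all the algebras vanish. Let $\sigma\in\Sigma(t,t')$. Choose $x,x'\in t$, distinct unless $|t|=1$. As $|t|\le3$, we have $p_\sigma=u_{x\sigma(x)}u_{x'\sigma(x')}$. By stability, $p_\sigma\ne0$ in $C_\gamma(P,P')$ and $p_{\bar\sigma}\neq0$ in $C_\gamma(Q,Q')$. By induction, $p_{\bar\sigma}\ne0$ in $C_\gamma(Z_Q,Z_{Q'})$.

Represent $C_\gamma(P,P')$ and each non-zero $C_\gamma(Z_Q,Z_{Q'})$ faithfully, with infinite multiplicity, on separable Hilbert spaces. Then all $p_\sigma$ and $p_{\bar\sigma}$ have infinite rank. For each $Q,Q'$ there is thus a unitary from the space of $C_\gamma(Z_Q,Z_{Q'})$ onto the range of $e_{tt'}$ that carries every $p_{\bar\sigma}$ to $p_\sigma$. By \textit{i.}, this gives a representation of $C_\gamma(Z_P,Z_{P'})$ that is faithful on each of the algebras.

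The last statement follows from Theorem~\ref{thm:network} and Lemma~\ref{lem:stable}.
\end{proof}

\begin{corollary}\label{cor:local}
We have $X\cong_qY$ if and only if $C_\gamma(P,P')\ne0$ for the two roots. If $x\in V(X)$ and $y\in V(Y)$ lie in the pieces $Q$ and $Q'$, then $u_{xy}\ne0$ in $C(\QIso(X,Y))$ if and only if $u_{xy}\ne0$ in $C_\gamma(Q,Q')$.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:blocks} in one direction. In the other, apply the embeddings of Theorem~\ref{thm:gluing} along the paths to the roots.
\end{proof}

\begin{remark}
Suppose that $P=P'$, that all child sockets of $P$ are single vertices, and that quantum isomorphic branches $Z_Q$ are isomorphic. For fixed $Q$, the copies of $C_\gamma(Z_Q,Z_{Q'})$ then add up to one unital copy of $C_\gamma(Z_Q,Z_Q)$, which commutes with all $e_{tt'}$. These are the defining relations of the free inhomogeneous wreath product \cite{FIWP}. Larger sockets lead to amalgamation over function algebras of subgroups of $S_3$ and their cosets; compare \cite{Freslon}.
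\end{remark}

\section{Calculations of Quantum Automorphism Groups}

Theorem~\ref{thm:gluing} does not compute the algebras of the pieces, which are in general as complicated as those of arbitrary graphs. We now consider classes in which the pieces can be understood.

\subsection{Adhesion three}

\begin{lemma}\label{lem:basic}
A non-planar basic graph in $\calG(3,\ell)$ has at most $\max\{12,\ell+3\binom\ell3\}$ vertices.
\end{lemma}
\begin{proof}
Let $X$ be such a graph with $n>12$ vertices, so that $X$ is almost $4$-connected. The tree-decomposition has a bag $W$ such that every component $T$ of $X-W$ has at most $n/2$ vertices. The set $N(T)$ lies in an adhesion set, so it is a separator of order three. Its other side has more than three vertices, so $T$ is trivial. Distinct components $T$ have distinct neighbourhoods, as otherwise $n\le9$. If $|W|\le\ell$, the bound follows.

Otherwise the torso of $W$ is planar. Each $N(T)$ is a triangle in the torso. It does not separate the torso, since $X-N(T)$ would then have three components. So it bounds a face, and $T$ can be drawn in that face. This makes $X$ planar, a contradiction.
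\end{proof}

The planar case of the next lemma is Lov\'asz's counting argument \cite{Lovasz}, used as in \cite{Meunier}.

\begin{lemma}\label{lem:pieces}
Let $P,P'$ be coloured pieces, either both hubs or both non-hubs with planar cores. Let $(x,x')$ be a socket pair of $P$, or let $x=x'$. Then $u_{xy}u_{x'y'}\neq0$ in $C(\QIso(P,P'))$ if and only if some isomorphism $P\to P'$ sends $(x,x')$ to $(y,y')$. This can be decided in polynomial time.
\end{lemma}
\begin{proof}
An isomorphism is a quantum isomorphism, so one direction is clear. Suppose that $u_{xy}u_{x'y'}\ne0$.

First let $P,P'$ be hubs. The entries indexed by the cores commute, so they define projections $p_\rho$, with sum $1$, for the bijections $\rho$ between the cores. Choose $\rho$ and a unit vector $\eta$ in the range of $p_\rho$ with $u_{xy}u_{x'y'}\eta\ne0$. The matrix $[\|e_{tt'}\eta\|^2]$, indexed by the sockets, is doubly stochastic. By Birkhoff's theorem, each of its positive entries lies on a permutation with positive entries. Choose such a permutation, sending the socket of $x$ to that of $y$ if $x$ is a socket vertex. For each matched pair $t,t'$, choose a bijection $\sigma\colon t\to t'$ with $p_\sigma\eta\neq0$, extending $(x,x')\mapsto(y,y')$ if $x\in t$. Since $p_\sigma p_\rho\ne0$, the map $\rho\cup\sigma$ preserves colours. Together these maps form the required isomorphism. Its existence can be tested with at most six bipartite matching problems.

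Now suppose that the cores are planar. In a drawing of a planar basic graph, every triangle bounds a face. By Theorem~\ref{thm:network}~\textit{ii.}, each socket can be drawn in such a face, along an edge, or next to a vertex. So $P$ and $P'$ are planar. Regard $(x,x')$ and $(y,y')$ as marks. Let $F$ range over the isomorphism types of coloured subgraphs of $P$ or $P'$ that contain the marked vertex or edge.

The marks of $F$ lie on a common face. Hence the matrices counting colour-preserving homomorphisms from $F$, with prescribed images of the marks, are preserved by quantum isomorphisms; see \cite{MR}, and \cite{CY} for several directed relations. It follows that $F$ has equally many mark-preserving homomorphisms to $P$ and to $P'$. Sorting homomorphisms by their images expresses these numbers as an invertible triangular transform of the numbers of marked subgraphs of each type. So the latter agree as well. Taking $F=P$ and $F=P'$ gives the isomorphism. Isomorphism of coloured planar graphs can be tested in polynomial time \cite{HW}.
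\end{proof}

\begin{theorem}\label{thm:three}
For every $\ell$ there is a polynomial-time algorithm which, given $X,Y\in\calG(3,\ell)$, decides whether $X\cong_qY$ and computes the quantum orbits of $X$. For connected $X$, it also computes the coloured pieces from which Theorem~\ref{thm:gluing} assembles $C(\Qut(X))$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:blocks}, two graphs are quantum isomorphic if and only if their components can be matched in quantum isomorphic pairs (see also \cite{Meunier}). Likewise, $x$ and $y$ lie in the same quantum orbit if and only if $u_{xy}\ne0$ in the quantum isomorphism algebra of their components. So we may assume that $X$ and $Y$ are connected and of the same size.

Compute $\widehat X$ and $\widehat Y$. By Lemma~\ref{lem:stable} and Corollary~\ref{cor:local}, it suffices to answer polynomially many questions of the form: is $u_{xy}u_{x'y'}\ne0$ in $C_\gamma(P,P')$? Here $(x,x')$ is a socket pair or $x=x'$. The answer is no if the pieces have different sizes or only one is a hub. Lemma~\ref{lem:pieces} gives the answer if both are hubs or both have planar cores.

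In the remaining case, one of the pieces has a non-planar core. This core is a basic minor of $X$ or $Y$, so its size is bounded by Lemma~\ref{lem:basic}. It carries at most one socket for each clique, so both pieces have size bounded in terms of $\ell$. Up to renaming colours there are finitely many such questions, and we include their answers in the algorithm.
\end{proof}

\begin{remark}
The finite table in this proof cannot be computed from $\ell$, and no other algorithm depends computably on $\ell$ either, because every graph lies in some $\calG(3,\ell)$.
\end{remark}

\subsection{Adhesion four}

A \emph{symmetry} is a self-adjoint unitary. A \emph{system} is a finite set of equations $\omega=\pm1$, where each $\omega$ is a word in some variables. A \emph{solution} assigns symmetries on a non-zero Hilbert space to the variables. The system is \emph{linear} if each $\omega$ is a product of three distinct variables. In a solution, the three variables of such an equation commute.

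The next lemma is a form of Slofstra's embedding theorem \cite{Slofstra} in which every solution extends. Its first step uses the mitosis trick of \cite{BDH}, and the other two follow \cite[Section 4]{SlofstraClosed}.

\begin{lemma}\label{lem:linear}
Let $\Sigma$ be a system with all right-hand sides $1$. There is a linear system $L$, in which all variables of $\Sigma$ occur, such that every solution of $L$ restricts to a solution of $\Sigma$, and for every solution $(a_i)$ of $\Sigma$ on $H$, the solution $(a_i\otimes1)$ on $H\otimes\ell^2$ extends to $L$.
\end{lemma}
\begin{proof}
We first reduce to linear equations and \emph{conjugations} $aba=c$. Commutation of two variables is expressed by a linear equation with a new variable. Commutation of a word with a variable is expressed by a chain of conjugations. Introduce variables $b_i,c_i,d_i,e_i,f_1,f_2,f_3$. Require that variables from different families among $(b_i),(c_i),(d_i)$ commute, that
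\[ c_id_ie_i=a_ib_ie_i=1,\qquad f_1b_if_1=c_i,\qquad f_2b_if_2=d_i,\qquad f_3b_if_3=e_i, \]
and that $\omega(b)$ commutes with $f_1$ and $f_3$ for every word $\omega$ of $\Sigma$. Then $\omega(c)=\omega(b)=\omega(e)=\omega(c)\omega(d)$. So $\omega(d)=1$, and hence $\omega(b)=\omega(c)=1$ and $\omega(a)=1$.

Conversely, write $\ell^2=H_1\oplus H_2\oplus H_3$ with infinite-dimensional summands. Let $b_i$ act as $a_i\otimes1$ on $H\otimes H_1$ and as the identity elsewhere, and define $c_i,d_i$ in the same way from $H_2,H_3$. Let $f_1,f_2,f_3$ exchange $H_1$ with $H_2$, $H_3$ and $H_2\oplus H_3$, respectively. This extends the given solution.

Next, replace each conjugation $aba=c$ by the following equations with new variables:
\[ afg=bb'b''=cc'c''=1,\qquad fb'f=b'',\qquad fc'f=c'',\qquad gb'g=c''. \]
They imply that $f$ commutes with $g$ and $b$ and that $gb''g=c'$, whence $aba=gbg=c$. Conversely, after doubling the space, take for $f$ the swap of the two summands, and put $g=af$, $b'=b\oplus1$, $b''=1\oplus b$, $c'=c\oplus1$ and $c''=1\oplus c$. In this solution, every remaining conjugation $aba=c$ has commuting $b$ and $c$.

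Finally, replace each remaining conjugation $aba=c$ by
\[ ay_1y_2=by_2y_3=y_3y_4y_5=ay_5y_6=cy_6y_7=y_1y_4y_7=1. \]
These give $aba=y_1y_3y_5y_6=y_1y_4y_6=y_7y_6=c$. Conversely, if $b$ and $c$ commute, double the space again, with swap $f$, and take
\[ y_1=af,\quad y_2=f,\quad y_3=bf,\quad y_4=\begin{pmatrix}0&ba\\ab&0\end{pmatrix},\quad y_5=bab\oplus a,\quad y_6=cb\oplus1,\quad y_7=b\oplus c. \]
The two doublings are absorbed by $\ell^2$.
\end{proof}

Fix a recursively enumerable, non-recursive set $W$ of powers of two, and let
\[ G_0=\langle x,y\mid (yx^j)^{13}=1\text{ for }j\in W\rangle. \]

\begin{lemma}\label{lem:character}
The element $x$ has infinite order in $G_0$. If $n\notin W$ is a power of two, then there is a homomorphism $\chi\colon\langle x^n,y\rangle\to\{\pm1\}$, defined on a subgroup of $G_0$, with $\chi(x^n)=-1$ and $\chi(y)=1$.
\end{lemma}
\begin{proof}
A common prefix of two distinct cyclic permutations of relators, or of their inverses, contains at most one letter $y^{\pm1}$. In $(yx^j)^{13}$ it thus has length at most $2j+1<13(j+1)/6$. So the presentation satisfies the small cancellation condition $C'(1/6)$. By \cite[Chapter V, Section 4]{LS}, every non-empty reduced word that is trivial in $G_0$ contains more than half of a cyclic permutation of some $(yx^j)^{\pm13}$ with $j\in W$. In particular it contains $(yx^jy)^{\pm1}$, which proves the first claim.

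Define $\chi$ on the subgroup $F_n=\langle x^n,y\rangle$ of the free group, and let $\omega\in F_n$ be a non-empty reduced word that is trivial in $G_0$. With $j$ as above, $n$ divides $j$, and $j/n$ is even because $n\notin W$. So $(yx^j)^{13}$ lies in the kernel of $\chi$. Replacing the long part of the relator by the short part multiplies $\omega$ by a conjugate of $(yx^j)^{\pm13}$. The conjugating element can be taken to be a prefix of $\omega$ that ends next to a letter $y^{\pm1}$, and so lies in $F_n$. The new word is shorter, lies in $F_n$, and has the same value of $\chi$. By induction, $\chi(\omega)=1$.
\end{proof}

By Higman's theorem \cite{Higman}, $G_0$ embeds in a finitely presented group $G$. We include $x$ and $y$ among the generators of $G$. Let $\Sigma$ be the following system. It has two variables for each generator of $G$, and the generator stands for their product. It has five more variables $t,a,b,a',b'$. Writing $r=ab$, $r'=a'b'$ and $h=xr$, its equations are the relations of $G$ together with
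\[ ty=yt,\qquad xr=rx,\qquad hr'=r'h,\qquad tht=hr'. \]

\begin{lemma}\label{lem:core}
Let $n$ be a power of two. The system $\Sigma$ has a solution with $r^n=r'^n=-1$ if and only if $n\notin W$.
\end{lemma}
\begin{proof}
In such a solution, $h^n=-x^n$ and $th^nt=-h^n$, so $tx^nt=-x^n$. If $n\in W$, then conjugating $(yx^n)^{13}=1$ by $t$ gives $-1=1$, which is absurd.

Suppose that $n\notin W$. Let $G$ act on $\ell^2(G)$ by left translation. Each generator acts by a permutation, hence as a product of two involutions. Choose representatives $g$ for the right cosets of $K=\langle x^n,y\rangle$, and let $t$ be multiplication by the function $kg\mapsto\chi(k)$, for $k\in K$. Then $t$ is a symmetry that commutes with $y$ and anticommutes with $x^n$.

Let $\varphi$ be a Borel $n$-th root function on the unit circle, and put
\[ h=\varphi(-x^n),\qquad r=x^{-1}h,\qquad r'=h^{-1}\varphi(x^n). \]
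These are functions of $x$, so they commute. Moreover, $r^n=r'^n=-1$ and $tht=\varphi(x^n)=hr'$.

It remains to write $r$ and $r'$ as products of two symmetries. We have $tr't=r'^{-1}$, so $a'=t$ and $b'=tr'$ will do. As $x$ has infinite order, it is a multiple of the bilateral shift. The function $\lambda\mapsto\lambda^{-1}\varphi(-\lambda^n)$ takes each $n$-th root of $-1$ on a set of normalised measure $1/n$. So all these roots are eigenvalues of $r$ of infinite multiplicity. Take for $a$ a symmetry exchanging the eigenspaces of conjugate eigenvalues, and put $b=ar$.
\end{proof}

\begin{theorem}\label{thm:four}
There is a constant $\ell$ such that quantum isomorphism is undecidable for graphs that have maximum degree at most $\ell$, pathwidth at most $\ell$, and a tree-decomposition of adhesion four with bags of size at most $\ell$. The quantum orbits of such graphs are not computable.
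\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:linear} to $\Sigma$, obtaining $L$, and to the system $\{a_1=a_0b_0a_0,\ b_1=b_0\}$, obtaining $L'$. Given $m$, attach to $L$ a \emph{tube} of $m$ copies of $L'$. The tube starts at $(a_0,b_0)=(a,b)$, and its $j$-th copy shares only the variables $a_{j-1},b_{j-1}$ and $a_j,b_j$ with the rest. Close it with the equations $a_mss'=1$ and $b_mss'=-1$, where $s,s'$ are new. These can be solved if and only if $a_mb_m=-1$. Attach a second tube at $(a',b')$, and call the resulting linear system $L_m$. Since $a_jb_j=(ab)^{2^j}$, Lemmas~\ref{lem:linear} and~\ref{lem:core} show that $L_m$ has a solution if and only if $2^m\notin W$.

We turn $L_m$ into graphs as in \cite{AMR,RS}. The coloured graph $Y_m$ has two vertices $(v,\pm1)$ of colour $v$ for each variable $v$. For each equation $E$, it has four vertices $(E,\beta)$ of colour $E$, one for each solution $\beta$ of $E$ in scalars $\pm1$. We join $(E,\beta)$ to $(v,\beta_v)$ for the three variables $v$ of $E$. Let $X_m$ be defined in the same way after changing all right-hand sides to $1$.

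A solution of $L_m$ gives a quantum isomorphism $X_m\to Y_m$, with entries
\[ u_{(v,\alpha),(v,\beta)}=\frac{1+\alpha\beta v}2,\qquad u_{(E,\alpha),(E,\beta)}=\prod_{v\in E}\frac{1+\alpha_v\beta_vv}2. \]
Conversely, given a quantum isomorphism, put $v=u_{(v,1),(v,1)}-u_{(v,1),(v,-1)}$. If $v$ occurs in $E$ and $\alpha=(1,1,1)$, then preservation of adjacency gives $v=\sum_\beta\beta_v\,u_{(E,\alpha),(E,\beta)}$. So these symmetries satisfy $E$. Thus $X_m\cong_qY_m$ if and only if $2^m\notin W$.

To remove the colours, number them $1,2,\dots$ and attach a pendant path of length $i$ to each vertex of colour $i$. The old vertices now have degree at least three, and the new ones have degree at most two. Colour refinement therefore recovers the old vertices and their colours, so a quantum isomorphism of the new graphs restricts to one of the coloured graphs. Conversely, a quantum isomorphism of the coloured graphs extends by repeating its entries along the paths.

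Take one bag for $L$, one for each copy of $L'$, and one for the end of each tube. Each consists of the vertices belonging to the variables and equations of that subsystem. These bags form a path, their size is independent of $m$, and consecutive bags share the four vertices of two variables. Adding a bag for each edge of the pendant paths gives the required tree-decomposition. The degrees are bounded, and the pendant paths increase the pathwidth by at most two. As $W$ is not recursive, the first statement follows.

For the second, two connected graphs are quantum isomorphic if and only if some quantum orbit of their disjoint union meets both \cite[Theorem 4.5]{LMR}. An algorithm for quantum orbits would thus allow us to compare the components of our graphs, and so to decide quantum isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMR} A. Atserias, L. Man\v{c}inska, D. E. Roberson, R. \v{S}\'amal, S. Severini and A. Varvitsiotis, Quantum and non-signalling graph isomorphisms, \emph{J. Combin. Theory Ser. B} 136 (2019), 289--328.

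\bibitem{Banica} T. Banica, Quantum automorphism groups of homogeneous graphs, \emph{J. Funct. Anal.} 224 (2005), 243--280.

\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, The topology of discrete groups, \emph{J. Pure Appl. Algebra} 16 (1980), 1--47.

\bibitem{Bichon} J. Bichon, Free wreath product by the quantum permutation group, \emph{Algebr. Represent. Theory} 7 (2004), 343--362.

\bibitem{Bodlaender} H. L. Bodlaender, Polynomial algorithms for graph isomorphism and chromatic index on partial $k$-trees, \emph{J. Algorithms} 11 (1990), 631--643.

\bibitem{CY} J.-Y. Cai and B. Young, Planar \#CSP equality corresponds to quantum isomorphism -- a Holant viewpoint, \emph{Proc. ICALP 2023}.

\bibitem{CK} J. Carmesin and J. Kurkofka, Canonical decompositions of 3-connected graphs, \emph{Proc. FOCS 2023}.

\bibitem{FIWP} J. van Dobben de Bruyn, A. Freslon, P. N. Kar, D. E. Roberson and P. Zeman, Free inhomogeneous wreath product of quantum groups, arXiv:2504.13826.

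\bibitem{Trees} J. van Dobben de Bruyn, P. N. Kar, D. E. Roberson, S. Schmidt and P. Zeman, Quantum automorphism groups of trees, arXiv:2311.04891.

\bibitem{AdianRabin} J. van Dobben de Bruyn and W. Slofstra, An Adian--Rabin theorem for quantum automorphism groups of graphs, arXiv:2610.40590.

\bibitem{Freslon} A. Freslon, Free wreath products with amalgamation, \emph{Comm. Algebra} 51 (2023).

\bibitem{FMP} A. Freslon, P. Meunier and P. Pournajafi, Block structures of graphs and quantum isomorphism, arXiv:2502.19343.

\bibitem{FMP2} A. Freslon, P. Meunier and P. Pournajafi, Noncommutative properties of 0-hyperbolic graphs, arXiv:2504.13808.

\bibitem{FMS} H. Fu, C. A. Miller and W. Slofstra, The membership problem for constant-sized quantum correlations is undecidable, arXiv:2101.11087.

\bibitem{Grohe} M. Grohe, Quasi-4-connected components, \emph{Proc. ICALP 2016}.

\bibitem{Higman} G. Higman, Subgroups of finitely presented groups, \emph{Proc. Roy. Soc. London Ser. A} 262 (1961), 455--475.

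\bibitem{HW} J. E. Hopcroft and J. K. Wong, Linear time algorithm for isomorphism of planar graphs, \emph{Proc. STOC 1974}, 172--184.

\bibitem{KN} S. Kiefer and D. Neuen, The power of the Weisfeiler--Leman algorithm to decompose graphs, arXiv:1908.05268.

\bibitem{Lovasz} L. Lov\'asz, Operations with structures, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 321--328.

\bibitem{LSS} L. Lov\'asz, M. Saks and A. Schrijver, Orthogonal representations and connectivity of graphs, \emph{Linear Algebra Appl.} 114/115 (1989), 439--454; correction, ibid. 313 (2000), 101--105.

\bibitem{LMR} M. Lupini, L. Man\v{c}inska and D. E. Roberson, Nonlocal games and quantum permutation groups, \emph{J. Funct. Anal.} 279 (2020), 108592.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mader} W. Mader, \"Uber den Zusammenhang symmetrischer Graphen, \emph{Arch. Math.} 21 (1970), 331--336.

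\bibitem{MR} L. Man\v{c}inska and D. E. Roberson, Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs, arXiv:1910.06958.

\bibitem{Meunier} P. Meunier, Quantum properties of $\mathcal F$-cographs, arXiv:2312.01516.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact Quantum Groups and Their Representation Categories}, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{RS} D. E. Roberson and S. Schmidt, Solution group representations as quantum symmetries of graphs, \emph{J. Lond. Math. Soc.} 106 (2022).

\bibitem{Schmidt} S. Schmidt, On the quantum symmetry of distance-transitive graphs, \emph{Adv. Math.} 368 (2020), 107150.

\bibitem{SlofstraClosed} W. Slofstra, The set of quantum correlations is not closed, \emph{Forum Math. Pi} 7 (2019), e1.

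\bibitem{Slofstra} W. Slofstra, Tsirelson's problem and an embedding theorem for groups arising from non-local games, \emph{J. Amer. Math. Soc.} 33 (2020), 1--56.

\bibitem{Wang} S. Wang, Quantum symmetry groups of finite spaces, \emph{Comm. Math. Phys.} 195 (1998), 195--211.

\end{thebibliography}

\end{document}
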